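# A short proof of the Androulakis–Cazacu–Kalton theorems on twisted sums and property (M)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulakis, Cazacu and Kalton proved that every Fenchel–Orlicz space $h_\Phi$ over $\mathbb R^n$ can be renormed to have property (M), and that the Kalton–Peck twisted sums of Orlicz spaces with non-trivial type are Fenchel–Orlicz spaces. We prove both theorems by writing down the required norm and the required Young function. The verifications use only elementary inequalities and give explicit constants.

## 1. Introduction

### Definitions

A *Young function* is an even convex function $\Phi:\mathbb R^n\to[0,\infty)$ such that $\Phi(0)=0$ and $\lim_{t\to\infty}\Phi(t\xi)=\infty$ for every $\xi\ne0$. For a sequence $x=(x_k)_{k\ge1}$ in $\mathbb R^n$, put
$$\|x\|_\Phi=\inf\Big\{\rho>0:\ \sum_k\Phi(x_k/\rho)\le1\Big\}\in[0,\infty].$$
The Fenchel–Orlicz space $\ell_\Phi$ [8] consists of the sequences with $\|x\|_\Phi<\infty$. Its closed subspace $h_\Phi$ consists of those with $\sum_k\Phi(x_k/\rho)<\infty$ for every $\rho>0$.

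We use only the basic facts about these spaces. One has $\|x\|_\Phi\le1$ exactly when $\sum_k\Phi(x_k)\le1$. The coordinate maps are continuous because $\{\Phi\le1\}$ is bounded, and completeness follows from Fatou's lemma. If $P_m$ is the projection onto the first $m$ coordinates, then $P_mx\to x$ for every $x\in h_\Phi$.

A Banach space has *property (M)* [5] if
$$\limsup_j\|u+w^j\|=\limsup_j\|v+w^j\|$$
whenever $\|u\|=\|v\|$ and $(w^j)$ is weakly null.

Let $\phi$ be an Orlicz function, meaning here a Young function on $\mathbb R$ that vanishes only at $0$. Let $\theta:\mathbb R\to\mathbb R$ be $K$-Lipschitz. Following Kalton and Peck [6], for $y\in\ell_\phi$ and any real sequence $x$ put
$$F(y)_k=y_k\,\theta\Big(\log\frac{\|y\|_\phi}{|y_k|}\Big),\qquad Q(x,y)=\|y\|_\phi+\|x-F(y)\|_\phi,$$
where $F(y)_k=0$ if $y_k=0$. Set $Q(x,y)=\infty$ if $y\notin\ell_\phi$. The twisted sum is
$$Z=\ell_\phi\oplus_F\ell_\phi=\{(x,y):Q(x,y)<\infty\}.$$
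We regard $z=(x,y)$ as the sequence of points $z_k=(x_k,y_k)\in\mathbb R^2$. The choice $\phi(t)=|t|^p$, $\theta(t)=t$ gives the Kalton–Peck space $Z_p$.

### Results

The following are the two main theorems of Androulakis, Cazacu and Kalton [1], in explicit form.

**Theorem A.** *For every Young function $\Phi$ on $\mathbb R^n$, the formula*
$$N(x)=\inf\Big\{\sup_k s_k:\ s_k>0\ \text{ and }\ s_{k+1}\ge s_k+s_k\Phi(x_k/s_k)\ \text{ for all }k\Big\}\tag{1}$$
*defines a norm on $\ell_\Phi$ with $\|x\|_\Phi\le N(x)\le2\|x\|_\Phi$. The space $(h_\Phi,N)$ has property (M).*

**Theorem B.** *Suppose $\ell_\phi$ has type $p\in(1,2]$ with constant $T$, and let $L=\max\{2,\,4K^2,\,K/(p-1)\}$. Then*
$$\Psi(\xi,\eta)=\sup_{r>0}\ \frac{\phi(r)}{r}\Big(\big|\xi-\eta\,\theta(\log\tfrac1r)\big|+L|\eta|-r\Big)\tag{2}$$
*is a Young function on $\mathbb R^2$ that vanishes only at $0$. Moreover $Z=\ell_\Psi=h_\Psi$ as sets, and*
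$$\tfrac18\,Q(z)\le\|z\|_\Psi\le12LT^p\,Q(z).$$

Together they show that $Z$, and in particular $Z_p$ for $1<p<\infty$, has an equivalent norm with property (M).

### Previous proofs

Kalton [5] proved the renorming theorem for scalar Orlicz and modular sequence spaces by iterating norms on $\mathbb R^2$. See [2, §5.3] for a recent account of these iterated norms, and [9] for a survey.

The extension to $\mathbb R^n$ in [1, §4] first replaces $\Phi$ by a function for which $s(1+\Phi(\xi/s))$ increases with $s$ and extends to a norm on $\mathbb R^{n+1}$. This is most of the work. It involves smoothing $\Phi$, proving that a convex envelope is differentiable, and modifying the result outside a small level set. The iterated norm is then compared with $\|\cdot\|_\Phi$ through infinite products.

The representation theorem is proved in [1, §§2–3] by showing that a certain non-convex function is quasi-convex and convexifying it with Carathéodory's theorem. The two spaces are identified as sets, and the open mapping theorem gives the isomorphism. That $Z$ is a Banach space is taken from Kalton's three-space theorem [4] and Pisier's characterization of B-convexity. Corrêa [3] adapted this scheme, with the three-lines lemma, to derived spaces of complex interpolation. I know of no other proofs of the two theorems in their full generality.

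### What is new

The contribution is the pair of formulas (1) and (2) and the proofs they allow.

* The expression $s+s\Phi(\xi/s)$ and its use one coordinate at a time come from [5] and [1]. In (1) we replace their recursion by inequalities and minimize over the scales, in the spirit of the classical Amemiya norm. Monotonicity in $s$ is then unnecessary, so $\Phi$ is used unchanged and the whole regularization disappears.
* The function (2) is convex by definition. Quasi-convexity, convex envelopes, B-convexity and the open mapping theorem are not needed. We do not even assume that $Z$ is a vector space or that $Q$ is a quasi-norm. Both facts follow from the proof.

We also drop two hypotheses. Theorem A allows $\Phi$ to vanish away from $0$, and the identification $Z=\ell_\Psi$ does not require the $\Delta_2$ condition (Remark 1).

## 2. Proof of Theorem A

Convexity of $\Phi$ gives
$$(s+t)\,\Phi\Big(\frac{\xi+\eta}{s+t}\Big)\le s\,\Phi\Big(\frac\xi s\Big)+t\,\Phi\Big(\frac\eta t\Big)\qquad(s,t>0).\tag{3}$$
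Taking $\eta=0$ shows that $s\Phi(\xi/s)$ is non-increasing in $s$.

Call a bounded positive sequence $s=(s_k)$ *admissible for $x$* if it satisfies the inequalities in (1). Admissible sequences are non-decreasing.

**Step 1: $N$ is an equivalent norm.** Suppose $s$ is admissible for $x$ and $t$ is admissible for $y$. Then $s+t$ is admissible for $x+y$ by (3), and $|\lambda|s$ is admissible for $\lambda x$ when $\lambda\ne0$. Also $N(0)=0$. So $N$ is subadditive and absolutely homogeneous.

If $s$ is admissible for $x$ and $S=\sup_k s_k$, then
$$\sum_kS\,\Phi(x_k/S)\le\sum_ks_k\Phi(x_k/s_k)\le\sum_k(s_{k+1}-s_k)\le S.$$
Hence $\|x\|_\Phi\le S$, and so $\|x\|_\Phi\le N(x)$.

Conversely, suppose $\|x\|_\Phi\le1$ and put $s_k=1+\sum_{i<k}\Phi(x_i)\in[1,2]$. Then
$$s_k\Phi(x_k/s_k)\le\Phi(x_k)=s_{k+1}-s_k.$$
Thus $s$ is admissible and $N(x)\le2$.

**Step 2: exchanging initial segments.** Let $u,v$ be supported in $\{1,\dots,m\}$, and let $w\in\ell_\Phi$ vanish on that set. We claim that
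$$N(u)<N(v)\quad\Longrightarrow\quad N(u+w)\le N(v+w).\tag{4}$$

Let $s$ be admissible for $v+w$. Then $(s_1,\dots,s_m,s_{m+1},s_{m+1},\dots)$ is admissible for $v$, so $N(u)<N(v)\le s_{m+1}$. Hence some $t$ admissible for $u$ has $t_{m+1}<s_{m+1}$. The sequence
$$(t_1,\dots,t_m,s_{m+1},s_{m+2},\dots)$$
is admissible for $u+w$ and has the same supremum as $s$. This proves (4).

**Step 3: property (M).** This is the usual truncation argument. Let $(w^j)$ be weakly null in $h_\Phi$, and put $\tau(u)=\limsup_jN(u+w^j)$. The function $\tau$ is $1$-Lipschitz for $N$.

Suppose $u,v\in h_\Phi$ and $N(u)<N(v)$. For all large $m$ we have $N(P_mu)<N(P_mv)$. For each fixed $m$, $P_mw^j\to0$ in norm, since $P_m$ has finite rank. Applying (4) to $P_mu$, $P_mv$ and $w^j-P_mw^j$ therefore gives $\tau(P_mu)\le\tau(P_mv)$. Letting $m\to\infty$, we get $\tau(u)\le\tau(v)$.

If $N(u)=N(v)>0$, apply this to $\lambda u$ and $v$ and let $\lambda\uparrow1$. Again $\tau(u)\le\tau(v)$, and symmetry gives equality. The case $u=v=0$ is trivial. ∎

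## 3. Proof of Theorem B

Write $\|\cdot\|$ for $\|\cdot\|_\phi$, and let $a>0$ satisfy $\phi(a)=1$. The type hypothesis means that
$$\mathbb E\Big\|\sum_i\pm y^i\Big\|\le T\Big(\sum_i\|y^i\|^p\Big)^{1/p}$$
for finite families in $\ell_\phi$, where the expectation is over independent random signs. It enters only through two textbook facts, which [1] quotes from [7]. We include their proofs for completeness.

**Lemma 1.**

(i) *For every $b>0$ there is $M_b\ge1$ such that $\phi(r)(s/r)^p\le M_b\,\phi(s)$ whenever $0<r\le s\le b$. One can take $M_a=3T^p$.*

(ii) $\ell_\phi=h_\phi$.

*Proof.* (i) Let $0<r\le s\le a$. Choose positive integers $n,m$ with $\frac12\le n\phi(s)\le1$ and $2\le m\phi(r)/\phi(s)\le3$. Let $\mathbf 1_n$ be the indicator of $\{1,\dots,n\}$. Then $\|s\mathbf 1_n\|\le1\le\|r\mathbf 1_{mn}\|$. The type inequality for $m$ disjoint translates of $s\mathbf 1_n$ gives
$$(s/r)^p\le\|s\mathbf 1_{mn}\|^p\le T^pm\le3T^p\phi(s)/\phi(r).$$
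The case $b>a$ follows because $\phi(t)/t^p$ is bounded above and away from zero on $[a,b]$.

(ii) Suppose $y\in\ell_\phi$ and $\sum_k\phi(y_k/\rho)=\infty$. Cut $y$ into infinitely many finite blocks $y^i$, each of norm at least $\rho$. Then
$$\rho\max_i|\alpha_i|\le\Big\|\sum_i\alpha_iy^i\Big\|\le\|y\|\max_i|\alpha_i|.$$
So $\ell_\phi$ contains $c_0$, which has no non-trivial type. This is a contradiction. ∎

### The estimate in the plane

For $r>0$ define a norm on $\mathbb R^2$ by
$$|\zeta|_r=\big|\xi-\eta\,\theta(\log\tfrac1r)\big|+L|\eta|,\qquad\zeta=(\xi,\eta).$$
Then
$$\Psi(\zeta)=\sup_{r>0}\phi(r)\Big(\frac{|\zeta|_r}{r}-1\Big).$$
Thus $\Psi$ is even and convex, and $\Psi(0)=0$. Since $\theta$ is $K$-Lipschitz,
$$\big|\,|\zeta|_r-|\zeta|_s\big|\le K|\eta|\,|\log(r/s)|.\tag{5}$$
Put $q(\zeta)=|\zeta|_{|\eta|}$ if $\eta\ne0$, and $q(\xi,0)=|\xi|$.

**Lemma 2.** *For every $\zeta\in\mathbb R^2$ and every $b>0$ with $q(\zeta)\le b$,*
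$$\phi(q(\zeta))\le\Psi(4\zeta)\qquad\text{and}\qquad\Psi(\zeta/2)\le M_b\,\phi(q(\zeta)).$$

*Proof.* We may assume $\zeta\ne0$, so that $q=q(\zeta)>0$. First we show that
$$q/2\le|\zeta|_q\le2q.\tag{6}$$
If $\eta=0$, then $|\zeta|_q=q$. Otherwise use (5), $q\ge L|\eta|$, $\log t\le\sqrt t$ and $L\ge4K^2$ to get
$$\big|\,|\zeta|_q-q\big|\le K|\eta|\log\frac q{|\eta|}\le K\sqrt{|\eta|q}\le\frac{Kq}{\sqrt L}\le\frac q2.$$
This proves (6). Taking $r=q$ in the supremum now gives $\Psi(4\zeta)\ge\phi(q)$.

For the second inequality, note that $K|\eta|\le(p-1)L|\eta|\le(p-1)q$. By (5), (6) and $1+t\le e^t$,
$$|\zeta/2|_r\le q\big(1+(p-1)|\log(r/q)|\big)\le q\max\{r/q,\,q/r\}^{p-1}.$$
If $r\ge q$, this is at most $r$ because $p\le2$. The corresponding term in the supremum defining $\Psi(\zeta/2)$ is then at most $0$. If $r<q$, that term is at most $\phi(r)(q/r)^p\le M_b\,\phi(q)$, by Lemma 1(i). ∎

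Lemma 2 shows that $\Psi$ is finite everywhere and positive away from $0$. By convexity $\Psi(t\zeta)\ge t\Psi(\zeta)$ for $t\ge1$. Hence $\Psi$ is a Young function.

### Passing to sequences

For $z=(x,y)$, let $q(z)$ be the sequence $(q(z_k))_k$. If $y\in\ell_\phi$, also define the sequence
$$d(z)=|x-F(y)|+L|y|,$$
with absolute values taken coordinatewise. Its $k$th coordinate is $|z_k|_{|y_k|/\|y\|}$ if $y_k\neq0$, and $q(z_k)$ if $y_k=0$. So (5) gives
$$\|q(z)-d(z)\|\le K\|y\|\,\big|\log\|y\|\big|,\tag{7}$$
where the right side is read as $0$ for $y=0$. If $\|y\|\le1/L$, the right side is at most $K\sqrt{\|y\|}\le\frac12$.

*Suppose $\|z\|_\Psi\le\frac14$.* Then $\sum_k\Psi(4z_k)\le1$, so $\|q(z)\|\le1$ by Lemma 2. In particular $\|y\|\le1/L\le\frac12$. By (7), $\|x-F(y)\|\le\|d(z)\|\le\frac32$. Hence $Q(z)\le2$.

*Suppose $Q(z)\le\frac1{2L}$.* Then $\|y\|\le1/L$ and $\|d(z)\|\le\frac12$, so $\|q(z)\|\le1$ by (7). In particular $q(z_k)\le a$ for all $k$, and Lemma 2 gives $\sum_k\Psi(z_k/2)\le M_a$. By convexity, $\|z\|_\Psi\le2M_a$.

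Both $Q$ and $\|\cdot\|_\Psi$ are positively homogeneous. These two implications therefore give $Z=\ell_\Psi$ and
$$\tfrac18\,Q(z)\le\|z\|_\Psi\le4LM_a\,Q(z).\tag{8}$$
Since $M_a=3T^p$, this is the stated estimate.

Finally, let $z\in Z$. By (7) and Lemma 1(ii), $q(z)\in\ell_\phi=h_\phi$. In particular $q(z)$ is bounded by some $b>0$, and
$$\sum_k\Psi(z_k/2)\le M_b\sum_k\phi(q(z_k))<\infty.$$
Applying this to every positive multiple of $z$ shows that $z\in h_\Psi$. ∎

It follows that $Q$ is a complete quasi-norm on $Z$ and that the finitely supported sequences are dense. So $Z$ is also the completion of $c_{00}\times c_{00}$ under $Q$, which is the other description of the twisted sum used in [1].

## 4. Consequences

**Corollary** ([1]). *Suppose $\ell_\phi$ has non-trivial type. Equip $Z=\ell_\phi\oplus_F\ell_\phi$ with the norm (1) built from the function (2). This norm is equivalent to $Q$ and has property (M). For this norm, the compact operators form an M-ideal in the bounded operators on $Z$.*

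*Proof.* Theorems A and B give the equivalence and property (M).

For the last assertion we use, as [1] does, Kalton's criterion [5, Theorem 2.4]. For a separable Banach space $X$, the compact operators form an M-ideal in the bounded operators if and only if $X$ has property (M) and there are compact operators $K_m$ with $K_m\to I$ strongly, $K_m^*\to I$ strongly and $\|I-2K_m\|\to1$.

Take $K_m=P_m$. Then $P_m\to I$ strongly because $Z=h_\Psi$, and $I-2P_m$ is an isometry because $\Psi$ is even. The space $\ell_\phi=h_\phi$ has an unconditional basis and contains neither $c_0$ nor $\ell_1$, so it is reflexive by James's theorem [7]. The subspace $\{(x,0)\}$ of $Z$ and the corresponding quotient are both isomorphic to $\ell_\phi$, so $Z$ is reflexive too. The weak*-dense subspace $\bigcup_mP_m^*Z^*$ is therefore norm dense in $Z^*$. Since $\|P_m\|\le1$, it follows that $P_m^*\to I$ strongly. ∎

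**Remark 1.** The proof of $Z=\ell_\Psi$ and of (8) uses only the growth condition in Lemma 1(i). Both conclusions thus hold for every Orlicz function satisfying that condition for some $p\in(1,2]$, with or without the $\Delta_2$ condition.

**Remark 2.** Lemma 2 also yields the quasi-convexity theorem of [1, §2]. There one assumes that $M_b=M$ is independent of $b$ and that $\phi(2t)\le C\phi(t)$ for all $t$. By (5), $q(8\zeta)\le8(1+\log8)\,q(\zeta)$. Hence
$$\phi(q(\zeta))\le\Psi(4\zeta)\le M\phi(q(8\zeta))\le C'\phi(q(\zeta)).$$
The function $\phi(\eta)+\phi\big(\xi-\eta\,\theta(\log\frac1{|\eta|})\big)$ studied in [1] is within constant factors of $\phi(q(\zeta))$, and therefore of the convex function $\Psi(4\zeta)$.
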